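\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{The classification of NIP integral domains\\ up to integral extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem-star}{Theorem}
\newtheorem*{proposition-star}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
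\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
We determine the NIP integral domains up to integral extension, with no hypothesis on dp-rank, characteristic or Krull dimension. Call a domain $R$ \emph{layered} if, whenever neither $x$ nor $x^{-1}$ lies in $R$, the denominators of $x$ form a prime ideal $\pp$ with $x\pp=\pp$. The integral closure of every NIP domain is locally layered. An integrally closed domain with algebraically closed fraction field is NIP if and only if it is layered. As applications, we construct an NIP domain, not a field, which has no NIP expansion by a non-trivial valuation, and we show that the henselianity conjecture implies its generalization to rings of finite Krull dimension.
\end{abstract}

\section{Introduction}
An NIP domain is an integral domain whose theory lacks the independence property. Under an additional finiteness hypothesis, such rings are known to be close to valuation rings. Following \cite{dEH}, d'Elb\'ee, Halevi and Johnson \cite{dEHJ} proved that a dp-minimal domain is a valuation ring or the preimage of a finite subring of a quotient of a valuation ring. Johnson \cite{JohNoeth} showed that Noetherian NIP domains, and dp-finite domains with infinite residue field, have finite breadth, so that their integral closures are finite intersections of valuation rings. Less is known in general: the prime spectrum has finite width \cite{dEH}, and in positive characteristic the ring is henselian and its primes form a chain \cite{JohFp}.

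A classification of all NIP domains would include the classification of NIP fields, which is open even in the stable case; see \cite{CFTY}. Here we classify NIP domains up to integral extension. This removes the problem about fields, and the answer is unconditional.

Let $R$ be a domain with fraction field $K$. Call $x\in K^\times$ \emph{stray} if $x\notin R$ and $x^{-1}\notin R$. Say that $R$ is \emph{layered} if, for every stray $x$,
\[
\pp_x:=\{r\in R: rx\in R\}\ \text{ is a prime ideal, and }\ x\pp_x=\pp_x .
\]
The primes $\pp_x$ are the \emph{levels} of $R$. Layered domains without levels are valuation rings. Those with no level other than the maximal ideal are the pseudo-valuation domains of Hedstrom and Houston \cite{HH}. Recall that a domain is \emph{absolutely integrally closed} if it is integrally closed and its fraction field is algebraically closed.

\begin{theorem-star}
Let $R$ be an integral domain.
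\begin{enumerate}
\item Suppose that $R$ is NIP, and let $C$ be its integral closure in any algebraic extension of $\Frac(R)$. Then the localization of $C$ at every maximal ideal is layered.
\item Suppose that $R$ is absolutely integrally closed. Then $(R,+,\cdot)$ is NIP if and only if it is layered.
\end{enumerate}
Consequently, the local rings of the absolute integral closures of NIP domains are exactly the absolutely integrally closed layered domains, and these are themselves NIP.
\end{theorem-star}

The complete theory of a layered ring as in (2) is determined by its characteristics and a colored linear order (Corollary~\ref{C:ake}). The theorem does not say which domains with a given absolute integral closure are NIP. One cannot omit the integral closure in (1): the dp-minimal ring $\Zz+27\Zz_3[i]$ of \cite{dEHJ} is not layered.

\begin{example}\label{ex-1}
Let $\mm$ be the maximal ideal of the valuation ring of the Hahn field $\mathbb{C}((t^\Qq))$. Then $\Qq^{\alg}+\mm$ is absolutely integrally closed and layered. Its only level is $\mm$.
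\end{example}

\begin{example}\label{ex-2}
Start with an algebraically closed field $R_0$. Given $R_n$, choose an algebraically closed field $L_n\supsetneq\Frac(R_n)$, and let $R_{n+1}$ be the ring of series in $L_n((t^\Qq))$ with non-negative valuation and constant term in $R_n$. Then $R=\bigcup_nR_n$ is absolutely integrally closed and layered, hence NIP. The level of an element of $L_n\setminus\Frac(R_n)$ meets $R_n$ trivially, so the levels of $R$ have intersection $0$.
\end{example}

We obtain three further results on the relation between NIP domains and valuations.

\begin{proposition-star}[Proposition~\ref{P:prufer}]
The pseudo-integral closure of an NIP domain is a finite intersection of definable valuation rings. Every NIP domain with a prime of height one has a non-trivial definable valuation overring.
\end{proposition-star}

\begin{proposition-star}[Proposition~\ref{P:no-val}]
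For the NIP domain of Example~\ref{ex-2}, no NIP expansion defines a non-trivial valuation or a V-topology on the fraction field.
\end{proposition-star}

The \emph{henselianity conjecture} says that NIP valuation rings are henselian. Johnson asked in \cite[\S1.1]{JohNoeth} whether it implies that all NIP rings are finite products of henselian local rings, and proved this for Noetherian rings and rings of finite breadth.

\begin{proposition-star}[Proposition~\ref{P:hens}]
Assume the henselianity conjecture. Then every NIP ring of finite Krull dimension is a finite product of henselian local rings.
\end{proposition-star}

\subsection{Sketch of the proof}
Part (1) is proved in Section~\ref{S:necessary}. We apply the Baldwin--Saxl condition to partial fractions in an element of the fraction field. This bounds the number of real-valued valuations on $R$ that take the value $1$ at a given element. Finiteness passes to finite extensions, and on a local ring of $C$ it forces uniqueness, from which layeredness follows. A separate argument shows that absolutely integrally closed NIP domains are local.

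The longer half is the converse in (2). By Proposition~\ref{P:no-val}, we cannot reduce it to a statement about an NIP valuation on the fraction field. Instead we describe types directly.
\begin{itemize}
\item In Section~\ref{S:layered} we attach to a layered domain a chain of overrings. Each level gives a pair of residue fields.
\item In Section~\ref{S:tools} we study subfields that satisfy a linear disjointness condition at every level. The condition is borrowed from the model theory of pairs of algebraically closed fields \cite{Del}.
\item In Section~\ref{S:main} we break extensions of such subfields into steps of four kinds. This gives a back-and-forth system and a bound on the number of types. We deduce NIP by the absoluteness argument used by Gehret \cite{Geh}.
\end{itemize}

\section{Preliminaries}
\subsection{Notation}
Rings are commutative and unital, and fields count as valuation rings. We identify a domain $R$ with the structure $(K,R,+,\cdot)$, where $K=\Frac(R)$. For $I,J\subseteq K$ we write $(I:J)=\{z\in K:zJ\subseteq I\}$. The maximal ideal of a local ring $T$ is $\mm_T$, and $\mm=\mm_R$. For an infinite cardinal $\lambda$, $\ded\lambda$ is the supremum of the numbers of cuts in linear orders of size $\lambda$.

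\subsection{Facts about NIP}
We use \cite{Sim} as a general reference. In particular, colored linear orders are NIP, and naming externally definable sets preserves NIP.

\begin{fact}[Baldwin--Saxl; see \cite{Sim}]\label{F:BS}
For a uniformly definable family of subgroups in an NIP structure, there is $N$ such that every finite intersection of members equals the intersection of at most $N$ of those members.
\end{fact}

\begin{fact}[{\cite[Proposition~2.1]{dEH}, \cite[\S2]{JohFp}}]\label{F:rings}
Let $R$ be an NIP ring. Antichains of primes in $R$ are finite. Maximal ideals are definable and prime ideals are externally definable. Localizations of $R$ and quotients of $R$ by primes are NIP.
\end{fact}

\begin{fact}[{Shelah \cite[II, \S4]{She}}]\label{F:ded}
Let $\mathcal F$ be a family of at most $\lambda$ subsets of a set, no three of which are Boolean independent. Then the points have at most $\ded\lambda$ patterns of membership in $\mathcal F$. A countable NIP theory has at most $(\ded\lambda)^{\aleph_0}$ types over a set of size $\lambda$. A countable theory with IP has a model of size $\lambda$ with $2^\lambda$ one-types.
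\end{fact}

\begin{fact}[Mitchell \cite{Mit}; see \cite{Geh}]\label{F:mitchell}
In some forcing extension there is a cardinal $\lambda$ with $(\ded\lambda)^{\aleph_0}<2^\lambda$.
\end{fact}

\section{Layered domains}\label{S:layered}
The following constructions justify Examples~\ref{ex-1} and \ref{ex-2}. Pullbacks of this kind are classical; see \cite{Fon}.

\begin{proposition}
\begin{enumerate}
\item Let $\Oo$ be a non-trivial valuation ring and $R_0$ a layered subring of its residue field. The preimage $R$ of $R_0$ in $\Oo$ is layered. It is absolutely integrally closed if $\Oo$ and $R_0$ are.
\item A union of layered domains $R_n$ with $R_{n+1}\cap\Frac(R_n)=R_n$ is layered.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), a stray $x$ is a unit of $\Oo$. If its residue $\bar x$ lies in $\Frac(R_0)$, then $\pp_x$ is the preimage of $\pp_{\bar x}$. Otherwise $\pp_x=\mm_\Oo$. In both cases $\pp_x$ is prime and $x\pp_x=\pp_x$. Under the last hypothesis, the roots of a monic polynomial over $R$ lie in $\Oo$ and have residues in $R_0$. In (2), $\pp_x$ is the union of the corresponding ideals of the $R_n$ for large $n$.
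\end{proof}

For the rest of the section, $R$ is layered. For a prime $\pp$, put $V_\pp=(\pp:\pp)$.

\begin{lemma}\label{L:basic}
Let $\pp$ be a prime of $R$.
\begin{enumerate}
\item If $s\in R\setminus\pp$, then $s\pp=\pp$. Hence the primes form a chain and $\pp R_\pp=\pp$.
\item $V_\pp$ is local with maximal ideal $\pp$, and $V_\pp\setminus R_\pp$ is the set of stray elements of level $\pp$.
\item If $\qq\subsetneq\pp$, then $R_\pp\subseteq V_\pp\subsetneq R_\qq$.
\item If $R$ is integrally closed, so is $V_\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\ne c\in\pp$ and $x=c/s$. Clearly $x^{-1}\notin R$. If $x$ were stray, then $s\in\pp_x$, so $s^2/c=s/x\in R$ and $s\in\pp$. Thus $x\in R$, and $sx\in\pp$ gives $x\in\pp$.

(2) Let $x\in V_\pp\setminus R_\pp$. If $x^{-1}\in R$, then $x^{-1}\in\pp$ and $1\in x\pp\subseteq\pp$. So $x$ is stray. We have $\pp\subseteq\pp_x$ because $x\in V_\pp$, and $\pp_x\subseteq\pp$ because $x\notin R_\pp$. The converse is immediate. It follows that every element of $V_\pp\setminus\pp$ is a unit.

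(3) If $s\in\pp\setminus\qq$, then $sV_\pp\subseteq R$. The inclusion $V_\pp\subseteq R_\qq$ is strict because the maximal ideals differ.

(4) If $z\in K$ is integral over $V_\pp$ and $c\in\pp$, then $cz$ satisfies a monic equation with lower coefficients in $\pp$. So $cz\in\pp$.
\end{proof}

We call the rings $R_\pp$ and $V_\pp$ the \emph{strata} of $R$. They form a chain from $R$ to $K$, and $T\subseteq W$ implies $\mm_W\subseteq\mm_T\subseteq\mm$. A non-empty union of strata is a stratum: if there is no largest member, the union is the localization at the intersection of the maximal ideals. Every $z\in K$ lies in a least stratum, namely
\[
T(z)=\begin{cases}R& \text{if } z\in R,\\ V_{\pp_z}&\text{if $z$ is stray},\\ R[z]&\text{if } z^{-1}\in\mm.\end{cases}
\]
So every subset $X\subseteq K$ lies in a least stratum $T(X)$, and intersections of strata are strata. Localizations of strata are strata as well.

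\begin{lemma}\label{L:trace}
If $T$ is a stratum and $E\subseteq K$ is a subfield, then $E\cap T$ is layered.
\end{lemma}
\begin{proof}
If $x\in E$ and $x,x^{-1}\notin T$, then $x$ is stray and $T\subseteq R_{\pp_x}$. Hence $\{t\in E\cap T:tx\in T\}=E\cap\pp_x$, which is prime and stable under $x^{\pm1}$.
\end{proof}

\section{From NIP to layered domains}\label{S:necessary}
\subsection{Partial fractions}
In this subsection $R$ is an NIP domain. For a non-zero finitely generated $R$-submodule $I\subseteq K$, put
\[
I^{-1}=(R:I),\qquad B_I=(I^{-1}:I^{-1}).
\]
The group $I^{-1}$ is a finite intersection of groups $z^{-1}R$. So the rings $B_I$ are uniformly definable, by Fact~\ref{F:BS}. We have $B_{cI}=B_I$ for $c\in K^\times$, and $B_I\subseteq B_{IJ}$. If $I\subseteq R$, then $1\in I^{-1}$ and so $IB_I\subseteq R$. The directed union $R^*=\bigcup_IB_I$ is the \emph{pseudo-integral closure} of \cite{AHZ}. It is definable, because boundedly many generators for $I$ suffice.

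\begin{lemma}\label{L:fractions}
For every $x\in K^\times$ there are a monic $\Phi\in\Zz[X]$ of degree $d\ge1$ with $\Phi(x)\ne0$, and a power $I$ of $R+Rx$, such that $x^i/\Phi(x)\in B_I$ for $0\le i\le d$.
\end{lemma}
\begin{proof}
Take $N$ from Fact~\ref{F:BS} for the groups $zR$. The monic polynomials $\Phi_0=X$ and $\Phi_{j+1}=1+\Phi_0\cdots\Phi_j$ are pairwise comaximal in $\Zz[X]$. Choose $N+1$ of them that do not vanish at $x$. Let $J$ be the $R$-module generated by $1$ and the elements $x^i/\Phi_j(x)$, for these $\Phi_j$ and $i<\deg\Phi_j$.

By the choice of $N$, we can discard all the generators belonging to one polynomial $\Phi$, and get a module $J_0$ with $J_0^{-1}=J^{-1}$. Let $\Psi$ be the product of the other $N$ polynomials. Put $d=\deg\Phi$ and $D=\deg\Psi$. Partial fraction decomposition over $\Zz$ gives
\[
J_0=\frac{(R+Rx)^D}{\Psi(x)},\qquad J=\frac{(R+Rx)^{D+d}}{\Phi(x)\Psi(x)}.
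\]
If $z=x^i/\Phi(x)$ with $i\le d$, then $zJ_0\subseteq J$, so $zJ_0^{-1}=zJ^{-1}\subseteq J_0^{-1}$. Thus $z\in B_{J_0}=B_{(R+Rx)^D}$.
\end{proof}

\begin{proposition}\label{P:prufer}
$R^*$ is a finite intersection of definable valuation rings. Every rank one valuation ring of $K$ containing $R$ is a localization of $R^*$, and is externally definable. If $R$ has a prime of height one, then $R^*\ne K$.
\end{proposition}
\begin{proof}
The first step is the usual argument for rings containing the values $1/\Phi(x)$. Let $\Oo$ be the localization of $R^*$ at a prime, and let $x\in K^\times$. The elements $u_i=x^i/\Phi(x)$ generate the unit ideal, so some $u_i$ is a unit of $\Oo$. Then $x=u_{i+1}/u_i\in\Oo$ if $i<d$, and $x^{-1}=u_{d-1}/u_d\in\Oo$ if $i=d$. So $\Oo$ is a valuation ring. Now apply Fact~\ref{F:rings} to $R^*$.

For $z\in R^*$ there is $c\neq0$ with $cz^n\in R$ for all $n$. So a rank one valuation overring of $R$ contains $R^*$, and equals the localization of $R^*$ that it dominates. Finally, if $\pp$ has height one, then $R_\pp$ is dominated by a rank one valuation ring of $K$. Indeed, take any dominating valuation ring, and localize it at the radical of a non-zero $a\in\pp$. The result has rank one because $K=R_\pp[1/a]$.
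\end{proof}

\subsection{Thin domains}
For a domain $R$ and $0\ne a\in R$, let $X_a(R)$ be the set of maps $w:R\to[0,\infty]$ with
\[
w(xy)=w(x)+w(y),\quad w(x+y)\ge\min(w(x),w(y)),\quad w(0)=\infty,\quad w(a)=1.
\]
Non-zero elements may have value $\infty$. Each $w$ extends to $R[1/a]$, and $X_a(R)$ is a Berkovich spectrum of that ring. Call $R$ \emph{thin} if every $X_a(R)$ is finite.

If $w_1\neq w_2$ in $X_a(R)$, then after possibly exchanging them we have $w_1(r)<m/n<w_2(r)$ for some $r\in R$ and $m,n\geq 1$. Then
\begin{equation}\label{E:sep}
y=r^n/a^m\quad\text{satisfies}\quad w_1(y)<0<w_2(y).
\end{equation}

\begin{proposition}\label{P:thin}
NIP domains and layered domains are thin. A domain which is a finite extension of a thin domain is thin.
\end{proposition}
\begin{proof}
Let $R$ be NIP. Let $W\subseteq R[1/a]$ be the directed union of the $B_I$, where $I$ ranges over the finitely generated ideals containing a power of $a$. For $z\in W$ there is $k$ with $a^kz^n\in R$ for all $n$. So each $w\in X_a(R)$ is non-negative on $W$, and defines a prime $\mathfrak c_w=\{z\in W:w(z)>0\}$.

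Given $w_1,w_2,y$ as in \eqref{E:sep}, Lemma~\ref{L:fractions} puts $u=1/\Phi(y)$ and $u'=y^d/\Phi(y)$ in $W$. Since $w_1(\Phi(y))=d\,w_1(y)$, we have $w_1(u)>0=w_1(u')$. Since $w_2(\Phi(y))\ge0$, we have $w_2(u)=0<w_2(u')$. So $\mathfrak c_{w_1}$ and $\mathfrak c_{w_2}$ are incomparable. If $|X_a(R)|\ge n$, it follows that a single $B_I$ has $n$ pairwise incomparable primes. Choose $b_i$ in the $i$th of them and in no other. Then $b_i$ divides $\prod_{j\in S}b_j$ in $B_I$ exactly when $i\in S$. As the $B_I$ are uniformly definable, NIP bounds $n$.

Let $R$ be layered. An element $y$ as in \eqref{E:sep} is stray, with $a^m\in\pp_y$. Then $a^my^k\in R$ for all $k$, contradicting $w_1(y)<0$. So $|X_a(R)|\le1$.

Finally, let $R_1$ be finite over a thin $R$, and let $0\ne a\in R_1$ satisfy $\sum_ic_ia^{n-i}=0$ with $c_i\in R$ and $c_0=1$. For $w\in X_a(R_1)$, the least value of a term is finite and is attained at two indices $i<j$. Hence $0<w(c_j)<\infty$, and $w$ is proportional to an extension of a member of $X_{c_j}(R)$. Each such member has finitely many extensions, because finitely many primes lie over its support and the residue field extensions are finite.
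\end{proof}

\begin{proposition}\label{P:thin-layered}
Let $C$ be an integrally closed domain which is integral over a thin domain $R$. Then the localization $S$ of $C$ at any prime is layered.
\end{proposition}
\begin{proof}
Fix $0\ne a\in\mm_S$. Each valuation ring $\Oo$ of $\Frac(S)$ dominating $S$ gives an element of $X_a(S)$, by $w_\Oo(r)=\sup\{m/n:r^n\in a^m\Oo\}$. For $y\in S[1/a]$, we have $y\in\mm_\Oo$ if $w_\Oo(y)>0$, and $y^{-1}\in\mm_\Oo$ if $w_\Oo(y)<0$. Being local and integrally closed, $S$ is the intersection of these rings $\Oo$.

We claim that $X_a(S)$ has one element. Suppose $w_1(r)<w_2(r)$. Multiplying by units, we may assume $a,r\in C$. Since $R[a,r]$ is thin, the set $\{w(r):w\in X_a(S)\}$ is finite. Choose $m/n$ in \eqref{E:sep} outside this set. Then no $w_\Oo(y)$ is zero, so $z=1/(1+y)$ lies in every $\Oo$, and hence in $S$. But $w_1(z)>0$ and $w_2(1-z)>0$, so neither $z$ nor $1-z$ is a unit of the local ring $S$. This proves the claim. Writing $X_a(S)=\{w\}$, we conclude that every $y\in S[1/a]$ with $w(y)>0$ lies in $S$.

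Now let $x$ be stray for $S$, and let $0\ne s\in\pp_x$. Apply the above to $a=s\cdot sx$. We have $x^{\pm1}\in S[1/a]\setminus S$, so $w(x)=0$ and $w(s)=1/2$. The prime $\{r\in S:w(r)>0\}$ therefore contains $s$ and is stable under $x^{\pm1}$. So the ideal $\pp_x$ is a union of primes stable under $x^{\pm1}$. It follows that $\pp_x$ is prime and $x\pp_x=\pp_x$.
\end{proof}

\subsection{Locality}
The next proof adapts Johnson's arguments for algebraically closed fields with two independent valuations; see \cite{JohFork} and \cite[Lemma~10.1]{JohBurden}.

\begin{proposition}\label{P:local}
An absolutely integrally closed NIP domain is local.
\end{proposition}
\begin{proof}
Otherwise we may localize so that $R$ has exactly two maximal ideals $\mm_1,\mm_2$. Their residue fields $k_1,k_2$ are algebraically closed. Note that every closed point of a finite flat $R$-scheme lies on an $R$-point. This follows from going-down, because $R$ has no proper finite extension which is a domain.

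We first show that $C(R)\to C(k_1)\times C(k_2)$ is onto, for any smooth projective curve $C$ over $R$ with geometrically connected fibers and $C(R)\ne\varnothing$.

Let $\mathcal J$ be the Jacobian of $C$, a projective abelian scheme \cite[\S9.4]{BLR}, say of relative dimension $g$. By the Chinese remainder theorem, there are $g+1$ linear forms with no common zero on either closed fiber. They define a finite morphism $\rho:\mathcal J\to\Pp^g_R$. It is flat because it is flat on fibers; let $\delta$ be its degree. Let $\Gamma$ be the image of $\mathcal J(R)$ in $\mathcal J(k_1)\times\mathcal J(k_2)$. Given $u\in\mathcal J(k_1)$ and $q\in\Pp^g(k_2)$, lift $(\rho(u),q)$ to $\Pp^g(R)$. The fiber of $\rho$ over this point yields $(u,u')\in\Gamma$ with $\rho(u')=q$. By symmetry $\Gamma$ projects onto both factors. So every coset of $H=\{u':(0,u')\in\Gamma\}$ meets $\rho^{-1}(q)$, and $H$ has index at most $\delta$. Since $\mathcal J(k_2)$ is divisible, $\Gamma$ is the whole product.

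Given $p_i\in C(k_i)$ and $n>2g$, there is therefore a line bundle on $C$ restricting to $\Oo(np_i)$ over $k_i$ for $i=1,2$. Its sections commute with base change, so it has a section with divisor $np_i$ over each $k_i$. The zero scheme is finite and flat over $R$, and any of its $R$-points reduces to $(p_1,p_2)$. This proves surjectivity.

Fix a prime number $\ell$ invertible in $R$ and a primitive $\ell$th root of unity $\zeta$. Choose units $a_1,b_1,\dots,a_n,b_n$ with distinct residues in each $k_i$. Let $C$ be the fiber product over $\Pp^1_R$ of the covers
\[
y_j^\ell=(1-a_jx)/(1-b_jx),\qquad j=1,\dots,n.
\]
The branch loci are disjoint and each cover is totally ramified, so $C$ is a curve as above. Given $S\subseteq\{1,\dots,n\}$, take an $R$-point with $x\in J:=\mm_1\cap\mm_2$ and all $y_j\equiv1\pmod{\mm_1}$, such that modulo $\mm_2$ we have $y_j\equiv1$ for $j\in S$ and $y_j\equiv\zeta$ for $j\notin S$. Then $(1-a_jx)/(1-b_jx)$ is the $\ell$th power of an element of $1+J$ exactly when $j\in S$. As $n$ is arbitrary, $R$ has IP.
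\end{proof}

\section{Tools for the converse}\label{S:tools}
\textbf{In this section and the next, $R$ is layered and absolutely integrally closed.} Put $U=1+\mm$.

\subsection{Positions}
The groups $R^\times$, $R_\pp^\times$ and $V_\pp^\times$, for $\pp$ a level, form a uniformly definable chain. For $z,z'\in K^\times$, write $\pi(z)\le\pi(z')$ if every group in this chain that contains $z'$ contains $z$. This defines a map $\pi$ from $K^\times$ onto an interpretable linear order $\Ii$. We call $\pi(z)$ the \emph{position} of $z$.

The least position is that of the units of $R$. The stray elements of level $\pp$ make up one position, which we identify with $\pp$. We color these points of $\Ii$. The remaining positions are called \emph{gaps}; they are the positions of the non-zero elements of $\mm$ and their inverses. The \emph{sign} of $z$ records whether $z\in R$ and whether $z^{-1}\in R$. Write $z\sim z'$ if $z$ and $z'$ have the same sign and position.

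\begin{lemma}\label{L:pos}
\begin{enumerate}
\item If $T$ is a stratum, $u\in T^\times$ and $z\notin T^\times$, then $uz\sim z$. In particular, $uz\sim z$ whenever $\pi(u)<\pi(z)$.
\item $z^n\sim z$ for $n\ge1$.
\item For a gap $i$, the quotient $G_i=\{\pi\le i\}/\{\pi<i\}$ is a non-trivial divisible ordered abelian group. Its positive elements are the classes of the $z\in\mm$ of position $i$.
\item Whether $a\in T(z)$ is determined by the signs and positions in the group generated by $a$ and $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A group of the chain containing $z$ or $uz$ contains $T^\times$. An element outside $T^\times$ lies in $R$ if and only if it lies in $\mm_T$. (2) Strata are integrally closed. (3) Signs are constant on non-trivial classes by (1). A product of elements of $\mm$ of position $i$ again has position $i$, since each $\mm_T$ is an ideal. Divisibility comes from (2). (4) If $z$ is stray, the condition is that $a\in R$ or $\pi(a)\le\pi(z)$. If $z^{-1}\in\mm$, it is that some $az^{-n}$ lies in $R$.
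\end{proof}

\subsection{Closed subfields}
For a subfield $A\subseteq K$ and a stratum $T$, let $k_T(A)$ be the residue field of $A\cap T$. It is algebraically closed if $A$ is. For a level $\pp$, write $\kappa_\pp(A)\subseteq L_\pp(A)$ for the fields $k_T(A)$ with $T=R_\pp$ and $T=V_\pp$.

\begin{definition}
For subfields $A\subseteq B$, write $A\le_TB$ if $L_\pp(A)$ and $\kappa_\pp(B)$ are linearly disjoint over $\kappa_\pp(A)$, for every level $\pp$ with $T\subseteq R_\pp$. When $T=R$ we write $A\le B$. A tuple from $T$ is \emph{$T$-generic} over $A$ if its residues are algebraically independent over $k_T(A)$.
\end{definition}

The relation $A\le_TB$ persists if we enlarge $T$ or shrink $B$.

\begin{lemma}\label{L:lift}
Let $A\le_TB$ and $y_1,\dots,y_n\in B\cap T$. If the residues of the $y_i$ are linearly independent over $k_T(A)$, then the same holds for every stratum $W\supseteq T$, including $W=K$. Likewise for algebraic independence.
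\end{lemma}
\begin{proof}
Otherwise, pass to a minimal subfamily that becomes dependent for some $W\supseteq T$. Write $\sum a_iy_i\in\mm_W$ with all $a_i\in A\cap W^\times$. Let $W_0\subseteq W$ be the largest among $T$ and the $V_\pp$, where $\pp$ is the level of a stray ratio $a_i/a_j$. The $a_i$ are totally preordered by divisibility in $W_0$. So we may assume that all lie in $W_0$ and one equals $1$. As $\mm_W\subseteq\mm_{W_0}$, the family is dependent over $k_{W_0}(A)$. Thus $W_0=V_\pp\supsetneq T$. By minimality, the relation over $L_\pp(A)$ is unique up to scalars and has no zero coefficient. By linear disjointness its coefficients lie in $\kappa_\pp(A)$. So all ratios $a_i/a_j$ lie in $R_\pp$, contrary to the choice of $\pp$. For algebraic independence, apply this to monomials.
\end{proof}

In particular, if $E\le_TE^{\alg}$, then $k_T(E^{\alg})$ is algebraic over $k_T(E)$.

Fix a second absolutely integrally closed layered domain $R'\subseteq K'$, and an isomorphism of colored orders $g:\Ii\to\Ii'$.

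\begin{definition}
Let $T,T'$ be strata of $R,R'$. An isomorphism $f:A\to A'$ of subfields of $K,K'$ is \emph{$(T,T')$-admissible} if $f(A\cap T)=A'\cap T'$ and $\pi(fz)=g\pi(z)$ for all $z\in A^\times\setminus T^\times$. It is \emph{admissible} if it is $(R,R')$-admissible.
\end{definition}

An admissible map preserves all signs and positions. Hence it carries each pair $\kappa_\pp(A)\subseteq L_\pp(A)$ to $\kappa_{g\pp}(A')\subseteq L_{g\pp}(A')$.

\begin{lemma}\label{L:closed}
Let $A\le B$, let $A\subseteq E\subseteq B$, and let $\pp$ be a level. Suppose that $L_\pp(E)$ equals the compositum $L_\pp(A)\kappa_\pp(E)$, or that $E$ is algebraically closed and $L_\pp(E)$ is algebraic over this compositum. Then $L_\pp(E)$ and $\kappa_\pp(B)$ are linearly disjoint over $\kappa_\pp(E)$. In particular, $A^{\alg}\le B$ if $B$ is algebraically closed.
\end{lemma}
\begin{proof}
The compositum is linearly disjoint from $\kappa_\pp(B)$ over $\kappa_\pp(E)$. Over an algebraically closed field, algebraic disjointness implies linear disjointness.
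\end{proof}

Note that the hypothesis on $L_\pp(E)$ is preserved by admissible maps.

\subsection{Algebraic extensions}
\begin{lemma}\label{L:alg}
Suppose $E\le_TE^{\alg}$.
\begin{enumerate}
\item For $0\ne w\in\mm_T\cap E^{\alg}$ there is $c\in E\cap\mm_T$ with $\sqrt{wR}=\sqrt{cR}$.
\item $T\cap E^{\alg}$ is the localization, at a maximal ideal, of the integral closure of $T\cap E$ in $E^{\alg}$.
\item The position of a non-zero element of $E^{\alg}\setminus T^\times$ is that of an element of $E^\times\setminus T^\times$.
\item If $E'\le_{T'}E'^{\alg}$, then every $(T,T')$-admissible $f:E\to E'$ has a $(T,T')$-admissible extension $E^{\alg}\to E'^{\alg}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\pp=\sqrt{wR}$ and $W=R[1/w]\supseteq T$. The residue of $w$ is non-zero and algebraic over $k_W(E)$. So
\[
1+\textstyle\sum_{i\ge1}a_iw^i\in\mm_W\subseteq\pp
\]
for some $a_i\in E\cap W$. Some $a=a_i$ must lie outside $V_\pp$. Take $n$ with $aw^n\in R$. If $a$ were stray, then $\pp\subseteq\pp_a$ and $a\in V_\pp$. So $c=1/a$ lies in $\pp$, and $w^n\in cR$.

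(2) Let $D=T\cap E$. Let $S\subseteq T$ be the localization of its integral closure at the trace of $\mm_T$. Then $S$ is absolutely integrally closed. It is layered by Lemma~\ref{L:trace} and Propositions~\ref{P:thin} and \ref{P:thin-layered}. Suppose $z\in(T\cap E^{\alg})\setminus S$. Then $z^{-1}\notin S$, since $\mm_S\subseteq\mm_T$. The ideal $\qq=\{s\in S:sz\in S\}$ is a level of $S$ if $z\in\Frac(S)$, and is zero otherwise. In either case,
\begin{equation}\label{E:unit}
z-s\ne0\quad\text{and}\quad(z-s)^{-1}\qq\subseteq\qq\qquad\text{for all }s\in S_\qq.
\end{equation}
Let $W$ be the stratum obtained from $T$ by inverting $D\setminus\qq$. Then $E\cap W\subseteq S_\qq$ and $E\cap\mm_W\subseteq\qq$. There is a monic polynomial over $E\cap W$ whose value at $z$ lies in $\mm_W$. Its roots lie in $S_\qq\cap W$. So $w=z-s\in\mm_W$ for some $s\in S_\qq$. By (1), $w^n=cr$ with $r\in R$ and $c\in E\cap\mm_W\subseteq\qq$. Now \eqref{E:unit} gives $1/r=c/w^n\in\qq\subseteq\mm$, which is absurd.

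(3) If $z$ or $z^{-1}$ lies in $\mm_T$, use (1): elements with the same radical have the same position. Otherwise $z$ has a level $\pp$ with $T\subseteq R_\pp$. Its residue is algebraic over $L_\pp(E)$ and lies outside the algebraically closed field $\kappa_\pp(K)$. So some element of $E$ has level $\pp$.

(4) Since $D$ is integrally closed in $E$, the group $\Aut(E^{\alg}/E)$ is transitive on the maximal ideals of its integral closure. By (2), $f$ therefore has an extension $\sigma$ with $\sigma(T\cap E^{\alg})=T'\cap E'^{\alg}$. For $w,c$ as in (1), both $w^n/c$ and $c^n/w$ lie in $\mm_T$ for large $n$. So $\sigma w$ and $fc$ have the same radical, and $\pi(\sigma w)=g\pi(w)$.

It remains to treat $z$ of level $\pp$ with $T\subseteq R_\pp$. By (3), $T'\subseteq R'_{g\pp}$. Let $W$ be $R_\pp$ or $V_\pp$, and let $W'$ be the corresponding stratum for $g\pp$. Then $f(E\cap W)=E'\cap W'$. By (2), $\sigma(W\cap E^{\alg})$ and $W'\cap E'^{\alg}$ are localizations of one ring. Their maximal ideals are primes of the layered ring $T'\cap E'^{\alg}$, so they are comparable. They lie over the same prime of $T'\cap E'$, so they are equal by (2) and incomparability. Hence the two rings agree, and $\sigma z$ has level $g\pp$.
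\end{proof}

\subsection{Generic tuples}
The next lemma replaces the uniqueness of Gauss valuations.

\begin{lemma}\label{L:gauss}
Let $f:A\to A'$ be admissible, with $A\le B$, $A'\le B'$, and $B,B'$ algebraically closed. Suppose $f(A\cap T)=A'\cap T'$. Let $y\in B^e$ be $T$-generic over $A$, and let $y'\in B'^e$ be $T'$-generic over $A'$.
\begin{enumerate}
\item The extension $F:A(y)\to A'(y')$ of $f$ with $F(y)=y'$ is $(T,T')$-admissible.
\item $k_W(A(y))=k_W(A)(\bar y)$ for every stratum $W\supseteq T$.
\item $F$ has a $(T,T')$-admissible extension to $A(y)^{\alg}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:lift}, $y$ and $y'$ are generic for all larger strata, so $F$ exists. Let $z=P(y)/Q(y)$ with $P,Q\in A[Y]$ non-zero. We prove that one of the following holds:
\begin{itemize}
\item[(a)] $z\notin T^\times$, $Fz\notin T'^\times$, and there is $c\in A$ with $z\sim c$ and $Fz\sim fc$;
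\item[(b)] $z\in T^\times$, $Fz\in T'^\times$, and the residue of $z$ lies in $k_T(A)(\bar y)$.
\end{itemize}
We use induction on $\deg P+\deg Q$, and then on the total number of monomials.

Consider the ratios of all non-zero coefficients of $P$ and $Q$ together. Let $W$ be the largest among $T$ and the $V_\pp$, where $\pp$ is the level of a stray ratio. Define $W'$ in the same way from the images. Then $f(A\cap W)=A'\cap W'$. Dividing by a coefficient, we may assume that all coefficients lie in $W$ and one equals $1$. A polynomial over $A\cap W$ with a unit coefficient takes a unit value at $y$. So if $P$ or $Q$ has no unit coefficient, then $z\in cW^\times$ and $Fz\in f(c)W'^\times$ for some $c\in A^\times\setminus W^\times$, and (a) holds. If both have unit coefficients and $W=T$, then (b) holds.

There remains the case where $W=V_\pp\supsetneq T$ and the reductions $\bar P,\bar Q$ are non-zero. Linear disjointness gives
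\[
L_\pp(A)(\bar y)\cap\kappa_\pp(B)=\kappa_\pp(A)(\bar y),
\]
and likewise in $K'$. If $\bar P/\bar Q\notin\kappa_\pp(A)(Y)$, then $z$ has level $\pp$ and $Fz$ has level $g\pp$, so (a) holds.

Otherwise, write $\bar P/\bar Q=\bar P_1/\bar Q_1$ in lowest terms over $\kappa_\pp(A)$, and lift to $P_1,Q_1$ without adding monomials. Put $z_1=P_1(y)/Q_1(y)$. Then $z/z_1\in1+\pp$ and $F(z/z_1)\in1+g\pp$, so it suffices to treat $z_1$. If the sum of the degrees has not dropped, then $(\bar P,\bar Q)$ is a scalar multiple of $(\bar P_1,\bar Q_1)$. Since some ratio of coefficients has level $\pp$, some coefficient must then have reduced to zero. So the induction applies.

This proves (1), and (2) for $T$. For a larger stratum, apply the same result to that stratum and the identity map. By (2) and Lemma~\ref{L:closed}, $A(y)\le_TB$, and similarly $A'(y')\le_{T'}B'$. Now (3) follows from Lemma~\ref{L:alg}.
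\end{proof}

\section{Proof of the main theorem}\label{S:main}
We now take $R$ and $R'$ to be sufficiently saturated. Subfields other than $K,K'$ are small.

\subsection{Extending admissible maps}
\begin{proposition}\label{P:step}
Let $A\le B$ be distinct algebraically closed fields, with $B/A$ of finite transcendence degree. Let $f:A\to A'$ be admissible, with $A'\le K'$. Then there is an algebraically closed $A_1$ with $A\subsetneq A_1\le B$, and an admissible extension $A_1\to A_1'$ of $f$ with $A_1'\le K'$. Consequently, $f$ has an admissible extension $B\to B'$ with $B'\le K'$.
\end{proposition}

We call the fields $A_1$ constructed in the proof \emph{steps} over $A$.

\begin{proof}
Let $d(T)$ be the transcendence degree of $k_T(B)$ over $k_T(A)$. By Lemma~\ref{L:lift}, $d$ is finite and non-decreasing. Let $\Sigma=\{T:d(T)>0\}$, which contains $K$, and let $T_0=\bigcap\Sigma$. Note that
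\begin{equation}\label{E:small}
B\cap T^\times\subseteq A^\times(1+\mm_T)\qquad\text{for }T\notin\Sigma.
\end{equation}

In the first three cases below, $T_0\in\Sigma$. We take $x\in B$ which is $T_0$-generic over $A$, and find $x'$ such that $x\mapsto x'$ gives an admissible $F:A(x)\to A'(x')$ extending $f$. The hypothesis of Lemma~\ref{L:closed} holds for $A(x)$ at the levels with $T_0\subseteq R_\pp$, by Lemma~\ref{L:gauss}. It holds at the levels with $V_\pp\subsetneq T_0$, because there $L_\pp(B)=L_\pp(A)$. The only other possible level is checked in Case~2. So $A(x)\le B$ and $A'(x')\le K'$. By Lemmas~\ref{L:closed} and \ref{L:alg}, we can then take $A_1=A(x)^{\alg}$.

\medskip\noindent\textbf{Case 1:} $T_0=R\in\Sigma$. By saturation there is an $R'$-generic $x'$ over $A'$. Apply Lemma~\ref{L:gauss}.

\medskip\noindent\textbf{Case 2:} $T_0=V_\pp\in\Sigma$ for a level $\pp$. Put $\kappa'=\kappa_{g\pp}(K')$. The algebraically closed field $L_{g\pp}(K')$ is transcendental over $\kappa'$. So its elements do not have bounded degree over any finitely generated extension of $\kappa'$. By saturation there is $x'\in V_{g\pp}$ whose residue is transcendental over $\kappa'L_{g\pp}(A')$.

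Lemma~\ref{L:gauss} deals with the elements outside $V_\pp^\times$. A unit $z$ of $V_\pp\cap A(x)$ has residue $h(\bar x)$ with $h\in L_\pp(A)(X)$. If $h$ is a constant in $\kappa_\pp(A)$, then $z\in aU$ and $Fz\in f(a)U'$ for some $a\in A$. Otherwise $z$ has level $\pp$, because $\kappa_\pp(B)=\kappa_\pp(A)$, and $Fz$ has level $g\pp$ by the choice of $x'$. So $F$ is admissible. The same two reasons give linear disjointness at $\pp$ and at $g\pp$.

\medskip\noindent\textbf{Case 3:} $T_0=R_\qq\in\Sigma$ with $\qq\ne\mm$. Put $A_0=A\cap T_0$, so that $x-a\in T_0^\times$ for all $a\in A_0$. By \eqref{E:small}, an element of $B\cap T_0^\times$ lies in $A^\times U$ if it is stray or a unit of $R$. There are two subcases.

\smallskip\noindent\emph{Case 3a:} $x-a\notin A^\times U$ for some $a\in A_0$. Translating and perhaps inverting $x$, we may assume $x\in\mm\setminus A^\times U$. We choose $x'$ such that
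\begin{equation}\label{E:3a}
x'/fa\text{ has the sign of }x/a\text{ and position }g\pi(x/a),\quad\text{for all }a\in A^\times.
\end{equation}
To see that this is finitely satisfiable, take $a_1=1,a_2,\dots,a_n$. Let $i=\pi(x/b)$ be least among the $\pi(x/a_j)$, where $b$ is one of the $a_j$. The element $x/b$ is not a unit of $R$. If it had a level $\pp$, then $\pp<\pi(x)$, so $x\in\pp$ and $\qq\subsetneq\pp$. This would give $x/b\in T_0^\times$ and $x\in A^\times U$. So $i$ is a gap.

For those $j$ with $\pi(x/a_j)=i$, the classes of $x/b$ and $a_j/b$ in $G_i$ are distinct. Since $G_{gi}$ is dense without endpoints, we can choose $x'$ so that the class of $x'/fb$ is ordered in the same way relative to the classes of these $f(a_j/b)$. For the other $j$, we have $x/a_j\sim b/a_j$ and $x'/fa_j\sim f(b/a_j)$. This proves finite satisfiability.

By \eqref{E:3a} and Lemma~\ref{L:pos}(2), the map $ax^n\mapsto f(a)x'^n$ preserves signs and positions. Let $T'=T(f(A_0)\cup\{1/x'\})$. By Lemma~\ref{L:pos}(4), $A'\cap T'=f(A_0)$. Also $x'\in T'^\times\setminus A'^\times U'$, so $x'$ is $T'$-generic and Lemma~\ref{L:gauss} applies. For $a\in A_0^\times$, one of $x/a$ and $a/x$ lies in $\mm$. So $x-a$ lies in $-aU$ or in $xU$, and the same alternative holds for $x'-fa$. Factoring residues, we see that every unit $z$ of $T_0\cap A(x)$ satisfies $z\in ax^nU$ and $Fz\in f(a)x'^nU'$ for some $a,n$. So $F$ is admissible.

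\smallskip\noindent\emph{Case 3b:} for every $a\in A_0$ there is $c_a\in A_0^\times$ with $x-a\in c_aU$. We choose $x'$ such that
\begin{equation}\label{E:3b}
x'-fa\in f(c_a)U'\quad\text{for all }a\in A_0.
\end{equation}
For finite satisfiability, we first show that the modules $(x-b)R$, for $b\in A_0$, are directed downwards. Suppose that $(x-b_1)/(x-b_2)$ is stray, of level $\pp$. By \eqref{E:small} it is congruent modulo $\pp$ to some $e\in A$, and $1-e\in V_\pp^\times$. Then $b=(b_1-eb_2)/(1-e)$ lies in $A_0$, and
\[
x-b=\frac{(x-b_1)-e(x-b_2)}{1-e}\in(x-b_2)\pp=(x-b_1)\pp,
\]
as required. Given $a_1,\dots,a_n$, we can therefore find $b\in A_0$ with $x-b\in(x-a_j-c_{a_j})R\subseteq c_{a_j}\mm$ for all $j$. Then $fb$ satisfies \eqref{E:3b} for $a_1,\dots,a_n$.

The element $x'$ is generic for $T'=T(f(A_0))$, so Lemma~\ref{L:gauss} applies. Every unit $z$ of $T_0\cap A(x)$ satisfies $z\in aU$ and $Fz\in f(a)U'$ for some $a$. So $F$ is admissible.

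\medskip\noindent\textbf{Case 4:} $T_0\notin\Sigma$. Choose $T_1\in\Sigma$ with $e=d(T_1)$ least. Take a $T_1$-generic $y\in B^e$, and put $A_1=A(y)^{\alg}$. Then $k_{T_1}(A_1)=k_{T_1}(B)$, and hence $k_T(A_1)=k_T(B)$ for all $T\subseteq T_1$. So for every $T\in\Sigma$, the extension $A_1/A$ has a $T$-generic transcendence basis $y_T$. By \eqref{E:small} for $T_0$, and because $\mm_{T_0}=\bigcup_{T\in\Sigma}\mm_T$, every $z\in A_1^\times$ satisfies
\begin{equation}\label{E:limit}
z\notin T^\times\ \text{ or }\ z\in A^\times(1+\mm_T),\quad\text{for all sufficiently small }T\in\Sigma.
\end{equation}
Let $y'$ be an $R'$-generic $e$-tuple over $A'$. For $T\in\Sigma$, apply Lemma~\ref{L:gauss} to $y_T$, $y'$ and $T'=T(f(A\cap T))$. We get a $(T,T')$-admissible embedding $F_T:A_1\to K'$ extending $f$. By \eqref{E:limit}, the sign and position of any given $z$ are preserved by $F_T$ for all sufficiently small $T$. By saturation, $f$ has an admissible extension to $A_1$.

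It remains to check the hypothesis of Lemma~\ref{L:closed} at a level $\pp$. If $V_\pp\notin\Sigma$, then $L_\pp(A_1)=L_\pp(A)$. If $V_\pp\in\Sigma$, then $T=R_\pp\in\Sigma$, since $\Sigma$ has no least element. In that case $L_\pp(A_1)$ is algebraic over $L_\pp(A)(\bar y_T)$.
\end{proof}

\begin{proposition}\label{P:qe}
Every admissible map between algebraically closed fields $A\le K$ and $A'\le K'$ is elementary.
\end{proposition}
\begin{proof}
We show that these maps form a back-and-forth system. Given such an $f$ and $x\in K$, let $B$ be a small elementary substructure containing $A$ and $x$. Then $B\le K$, because every level with $L_\pp(B)\ne\kappa_\pp(B)$ is $B$-definable.

We ask for an admissible extension $F$ of $f$ to $B$ with the following property. Whenever a tuple from $B\cap V_\pp$ has residues linearly independent over $\kappa_\pp(K)$, for a level $\pp\in\pi(B^\times)$, its image has residues linearly independent over $\kappa_{g\pp}(K')$. This is a small partial type. A finite part of it involves only an algebraically closed $B_0$ of finite transcendence degree over $A$, and is satisfied by the embedding $B_0\to B_0'\le K'$ of Proposition~\ref{P:step}. So $F$ exists. The extra property and $B\le K$ give $F(B)\le K'$.
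\end{proof}

\begin{corollary}\label{C:ake}
The complete theory of $R$ is determined by the characteristics of $K$ and $R/\mm$, together with the theory of the colored order $\Ii$. In mixed characteristic $(0,p)$, we name the point $\pi(p)$.
\end{corollary}
\begin{proof}
Given two rings with the same invariants, pass to special models of the same large cardinality, so that a suitable $g$ exists. On the algebraic closure $A$ of the prime field, both rings induce valuation rings, and these are conjugate. So $A$ has no stray elements. Its non-zero elements are units or, in mixed characteristic, have position $\pi(p)$. Apply Proposition~\ref{P:qe}.
\end{proof}

\subsection{Counting types}
Now let $R'=R$ be a special model of large cofinality, so that the pure colored order $\Ii$ is strongly homogeneous. Fix a small infinite $\lambda$ and put $\mu=(\ded\lambda)^{\aleph_0}$. Call two extensions of a field $A$ \emph{equivalent} if there is an isomorphism over $A$ between them which is admissible for some $g\in\Aut(\Ii)$.

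\begin{lemma}\label{L:count}
Let $A\le K$ be algebraically closed, with $|A|\le\lambda$. Up to equivalence, $A$ has at most $\mu$ algebraically closed extensions of finite transcendence degree in $K$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:step}, each class of steps over $A$ has a representative $A_1\le K$. Moreover, every proper extension under consideration is equivalent to an extension of one of these representatives. By induction on the transcendence degree, it suffices to count steps.

In Cases 1--3, the class of a step is determined by the conditions imposed on $x'$ when $f$ is the identity. We may take any $g$ fixing $\pi(A^\times)$. Case~1 gives one class. In Case~2 the class depends only on the type of $\pp$ over $\pi(A^\times)$ in $\Ii$, which leaves at most $\mu$ possibilities.

For Case~3, note that no three sets of the form $b+cR$ are independent. Indeed, suppose that all ratios of $c_1,c_2,c_3$ are stray, and that $c_1/c_2$ has the smallest prime $\pp$ as its level. Then
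\[
c_1R\cap c_2R=c_1\pp=c_3\pp\subseteq c_3\mm .
\]
If some ratio is not stray, two of the groups $c_iR$ are nested. The same argument applies to the sets $b+c\mm$. So Fact~\ref{F:ded} bounds by $\mu$ the possibilities for the signs in \eqref{E:3a}. It also bounds the possibilities for \eqref{E:3b}, since $A_0$ is determined by a cut in the chain $\{T(a):a\in A\}$.

As for the positions in \eqref{E:3a}, if $\pi(x/a)<\pi(x/b)$, then $\pi(x/b)=\pi(a/b)$. So at most one of these positions lies outside $\pi(A^\times)$, and there are at most $\mu$ choices for its type. The others are determined by which of the sets $a\{\pi\le i\}$ and $a\{\pi<i\}$ contain $x$, for $a\in A^\times$ and $i\in\pi(A^\times)$. Any two of these sets are nested or disjoint, so Fact~\ref{F:ded} applies again.

For Case~4, we first show that the strata $T(a)\in\Sigma$, for $a\in A$, are coinitial in $\Sigma$. Let $T\in\Sigma$. It suffices to find $W\in\Sigma$ and $a\in(A\cap T)\setminus W$. Suppose instead that $A\cap W=A\cap T$ for all $W\subseteq T$ in $\Sigma$. Lemma~\ref{L:gauss}, applied to the identity and $y=y'=y_W$, shows that $W$ and $T$ have the same trace on $A(y_W)$. By Lemma~\ref{L:alg}(2), their traces on $A_1$ are nested localizations of one ring at maximal ideals, and so are equal. Then $y_T$ is $W$-generic for all such $W$, contradicting \eqref{E:limit}.

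Fix $e$, and let $\Omega=A(Y_1,\dots,Y_e)^{\alg}$ and $G=\Aut(\Omega/A(Y))$. A step of transcendence degree $e$ is the image of an $A$-embedding $j:\Omega\to K$. For a stratum $T$, let $\nu_T(j)$ consist of the ring $j^{-1}(T)$ and the restriction of $\pi\circ j$ to $\Omega^\times\setminus j^{-1}(T^\times)$. Call $\nu_T(j)$ \emph{generic} if $j(\Omega)$ has a $T$-generic transcendence basis over $A$. For a step in Case~4, this means that $T\in\Sigma$. We make two observations.
\begin{itemize}
\item For fixed $T$, the generic values $\nu_T(j)$ form at most $\lambda$ orbits under $G$. Indeed, there are at most $\lambda$ choices for the preimage $u\in\Omega^e$ of a generic basis. By Lemma~\ref{L:gauss}, $u$ determines $\nu_T(j)$ up to $\Aut(\Omega/A(u))$. This group meets $G$ in a subgroup of finite index.
\item If $a\in A\setminus T$, then $\nu_T(j)$ determines $\nu_{T(a)}(j)$, compatibly with $G$. Indeed, $T(a)=T\cup\{\pi\le\pi(a)\}$ if $a$ is stray, and $T(a)=T[a]$ otherwise.
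\end{itemize}
Consider the sets $\{j:\nu_{T(a)}(j)\in O\}$, for $a\in A$ and $O$ a generic orbit. There are at most $\lambda$ of them, and any two are nested or disjoint. By Fact~\ref{F:ded}, it suffices to show that steps $j,j'$ lying in the same sets are equivalent.

For each $T=T(a)\in\Sigma$, the $\sigma\in G$ carrying $\nu_T(j)$ to $\nu_T(j')$ form a non-empty closed set. These sets form a chain. By compactness of $G$, some $\sigma$ lies in all of them. Then $j'\sigma j^{-1}$ is $(T,T)$-admissible for coinitially many $T\in\Sigma$, with $g$ the identity. By \eqref{E:limit} it is admissible.
\end{proof}

\begin{lemma}\label{L:hull}
Let $M\le K$ be algebraically closed and let $x\in K$. There is an algebraically closed $B\le K$ containing $M(x)$, of at most countable transcendence degree over $M$.
\end{lemma}
\begin{proof}
Let $B_0=M(x)^{\alg}$. Suppose $B_n$ is algebraically closed and of finite transcendence degree over $M$. Form the function $d$ for $B_n/M$, as in Proposition~\ref{P:step}. It is bounded and monotone, so $d(R_\pp)=d(V_\pp)$ for all but finitely many levels. When equality holds, $L_\pp(B_n)$ is algebraic over $L_\pp(M)\kappa_\pp(B_n)$.

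For each remaining level, choose a finite tuple $c$ from $\kappa_\pp(K)$ such that $L_\pp(B_n)$ has the same transcendence degree over $L_\pp(M)(c)$ as over $L_\pp(M)\kappa_\pp(K)$. Adjoin lifts of these tuples to $B_n$, and let $B_{n+1}$ be the algebraic closure. Since $M\le K$, the fields $L_\pp(B_n)$ and $\kappa_\pp(K)$ are algebraically independent over $\kappa_\pp(B_{n+1})$ at every level. So $B=\bigcup_nB_n$ works.
\end{proof}

\begin{theorem}\label{T:nip}
Every absolutely integrally closed layered domain is NIP.
\end{theorem}
\begin{proof}
Let $M\prec K$ have size $\lambda$. For $x\notin M$, take $B$ from Lemma~\ref{L:hull} and a transcendence basis $b_1=x,b_2,\dots$ of $B/M$. For each $n$, record the equivalence class of $M(b_1,\dots,b_n)^{\alg}$ with its distinguished tuple. By Lemma~\ref{L:count}, there are at most $\mu^{\aleph_0}=\mu$ possible records.

Suppose $x$ and $x'$ have the same record. The $M$-isomorphisms $B\to B'$ sending each $b_i$ to $b_i'$ form a profinite space. For each $n$, those that preserve $R$ and are elementary on positions, when restricted to $M(b_1,\dots,b_n)^{\alg}$, form a non-empty closed subset. A map in all of these subsets is admissible for some $g$, and so is elementary by Proposition~\ref{P:qe}. Therefore
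\[
|S_1(M)|\le(\ded\lambda)^{\aleph_0}.
\]

We have proved this bound in ZFC, for an elementary class of rings. Suppose the theory of some member has IP. This is a property of a countable set of sentences, so it persists in the forcing extension of Fact~\ref{F:mitchell}. There the bound contradicts Fact~\ref{F:ded}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (1) follows from Propositions~\ref{P:thin} and \ref{P:thin-layered}. An absolutely integrally closed NIP domain is local by Proposition~\ref{P:local}, so it is layered by (1). The converse is Theorem~\ref{T:nip}.
\end{proof}

\section{Remarks on valuations and henselianity}
At finite dp-rank there is at most one level, and we recover the shape of the dp-minimal classification.

\begin{corollary}
Let $R$ be a dp-finite domain with integral closure $C$. Either $C$ is a valuation ring, or $R$ has finite residue field and $C$ is the preimage, in a valuation ring, of an algebraic extension of that field.
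\end{corollary}
\begin{proof}
$R$ is henselian local \cite[Theorem~1.3]{JohNoeth}, so $C$ is local and hence layered. Let $\pp$ be a level of $C$ and $\qq=\pp\cap R$. If $R/\qq$ is infinite, then $R_\qq$ has finite breadth \cite{JohNoeth}. Its integral closure is then a finite intersection of valuation rings \cite[Proposition~2.12]{JohV}. This makes $C_\pp$ a valuation ring, which is impossible for a level. So $R/\qq$ is finite and $\pp$ is maximal. It is then the only level, and $V_\pp$ is the required valuation ring.
\end{proof}

The non-zero ideals of an NIP domain which is not a field induce a definable field topology \cite{JohTop}. Definable topologies of finite breadth have definable V-topological coarsenings \cite[Theorem~4.10]{JohV}. Example~\ref{ex-2} shows that this fails for general NIP topological fields.

\begin{proposition}\label{P:no-val}
Let $R$ be an absolutely integrally closed layered domain which has levels, and whose levels have intersection $0$. Then $(K,R,\Oo)$ has IP for every non-trivial valuation ring $\Oo$ of $K$. No NIP expansion of $R$ defines a V-topology on $K$.
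\end{proposition}
\begin{proof}
Suppose $(K,R,\Oo)$ is NIP. The ring $R\cap\Oo$ is absolutely integrally closed, so it is local by Proposition~\ref{P:local}. If $a\in\mm\setminus\Oo$, then $1/(1+a)$ and $a/(1+a)$ are non-units of $R\cap\Oo$ with sum $1$. Hence $\mm\subseteq\Oo$. Clearing the denominator of a non-zero element of $\mm_\Oo$, we find $0\ne c\in\mm\cap\mm_\Oo$. Every level $\pp$ omitting $c$ satisfies $\pp=c\pp\subseteq\mm_\Oo$. So for every $n$ there are levels $\pp_1\supsetneq\dots\supsetneq\pp_n$ inside $\mm_\Oo$.

The additive groups $H_i=R_{\pp_i}+\pp_i\Oo$ are uniformly definable. Choose $e_i$ of level $\pp_i$; inverting if necessary, assume $e_i\in\Oo$. Let $t_1=1$ and $t_i\in\pp_{i-1}\setminus\pp_i$ for $i>1$. Put $z_i=t_ie_i$. For $j<i$ we have $z_i\in\pp_j\Oo$, and for $j>i$ we have $z_i\in V_{\pp_i}\subseteq R_{\pp_j}$. However, $z_i\notin H_i$. Otherwise $\pp_i\Oo$ contains $z_i-r$ for some $r\in R_{\pp_i}$. This element is a unit of $V_{\pp_i}$, so $1\in\pp_i\Oo\subseteq\mm_\Oo$. Thus no $H_i$ contains the intersection of the others, contradicting Fact~\ref{F:BS}.

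The hypothesis on $R$ is first order. In a saturated model, a definable V-topology is induced by an externally definable valuation \cite[Proposition~3.5]{HHJ}. This gives the last statement.
\end{proof}

With the descending chain condition on primes, there are enough valuations to control henselianity.

\begin{proposition}\label{P:hens}
Assume the henselianity conjecture. Every NIP ring with the descending chain condition on prime ideals is a finite product of henselian local rings.
\end{proposition}
\begin{proof}
We show that each prime of such a ring $R$ lies under only one maximal ideal. Otherwise, take a prime maximal among those contained in two distinct maximal ideals $\mm_1,\mm_2$, and pass to the quotient. Now $R$ is an NIP domain in which no non-zero prime lies in $\mm_1\cap\mm_2$. Choose height one primes $\pp_i\subseteq\mm_i$; they are distinct. Rank one valuation rings dominating $R_{\pp_1}$ and $R_{\pp_2}$ are incomparable, and they are externally definable by Proposition~\ref{P:prufer}. But the henselianity conjecture implies that two valuation rings on a field, definable in one NIP structure, are comparable \cite[Corollary~5.6]{HHJ}.

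We finish as in \cite[\S3.3]{JohFp}. Since $R$ has finitely many minimal primes, it is a finite product of local rings. The same applies to every finite free algebra over one of these factors, as such an algebra is again NIP with the descending chain condition on primes. So the factors are henselian.
\end{proof}

We do not know whether the chain condition can be removed.

\end{document}
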